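# Critical switching rate for desynchronization on time-varying networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical oscillators coupled through a periodically switching undirected network are studied. We prove an averaging theorem with error of order $\sqrt\epsilon$, where $\epsilon$ is the switching period, uniformly in the number of nodes, the link weights and the diffusion coefficients. It replaces the averaged network by one static network of time-respecting paths per species. For two alternating partitions of the nodes into cliques, and strong coupling, we then determine the stability of synchrony from fast to slow switching. On long rings there is a single transition, which we locate with vanishing relative error. The critical period is set by the slower species, and not by the faster one as previously estimated. As a byproduct, stable patterns of the static network are shown to yield oscillation death.

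---

Chemical reactors, cells and ecological patches often oscillate on their own and fall into step once they exchange matter [1]. On a static network, the stability of the synchronous state is read from a dispersion relation, or master stability function, evaluated on the Laplacian spectrum [2]. Diffusion can also work against synchrony. If one species is sufficiently more mobile than the other, a Turing-like instability breaks the common rhythm [3]. The units may then come to rest at different levels, which is known as oscillation death [4].

In many applications the links are active only intermittently. When they switch fast enough, the network acts as its time average [5,6]. Petit et al. [7] used this principle to obtain Turing patterns from stable snapshots. Lucas et al. [8] extended it to limit cycles through a partial averaging theorem. They concluded that synchrony is lost below a critical period $\epsilon^*$ whenever it is unstable on the averaged network. For a ring of alternating pairs, they estimated that $\epsilon^*$ is inversely proportional to the largest diffusion coefficient.

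Averaging results of this kind, including recent refinements [9,10], deteriorate as the coupling grows and do not tell where the instability ends. Beyond fast switching, low-dimensional master equations are available for commuting snapshots [11,12]. Without commutativity, the formulations in [7,13] leave a high-dimensional problem to be solved numerically. Masuda et al. [14] showed that switching slows diffusion, and used an effective matrix built from the product of the snapshot propagators as input to the master stability function (see also [15]).

Here we first turn the idea of an effective network into an averaging theorem that is uniform in size and coupling strength, and derive stability criteria valid for all time. We then compute the critical period for a class of non-commuting networks that contains the example of [7,8].

Consider two species with concentrations $x_i,y_i$ on the nodes $i=1,\dots,N$:

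$$
\dot x_i=f(x_i,y_i)+D_x\sum_jL_{ij}(t/\epsilon)x_j,\qquad
\dot y_i=g(x_i,y_i)+D_y\sum_jL_{ij}(t/\epsilon)y_j. \tag{1}
$$

The reactions are $C^2$, and the species are labelled so that $D_y\ge D_x>0$. The Laplacian $L(t)$ has period one and takes the successive values $L_1,\dots,L_m$ for fractions $\gamma_1,\dots,\gamma_m$ of the period. Each snapshot is undirected with nonnegative weights, so $L_j$ is symmetric and negative semidefinite. Snapshots may be disconnected, but their union is connected. We write $\mathcal L=\mathrm{diag}(D_xL,D_yL)$, and $\langle\cdot\rangle$ for time averages.

An isolated node has a hyperbolic stable limit cycle of period $T$. A linearly stable fixed point is also allowed, with $T$ arbitrary. Let $J(t)$ be the Jacobian along this solution. Perturbations of the synchronous state $\bar{\mathbf x}(t)$ obey

$$
\delta\dot{\mathbf x}=[J(t)\otimes I+\mathcal L(t/\epsilon)]\,\delta\mathbf x. \tag{2}
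$$

Perturbations that sum to zero in each species form the invariant *transverse* subspace. Let $\lambda$ be the largest Lyapunov exponent of (2) on it. Synchrony is called stable if $\lambda<0$ and unstable if $\lambda>0$. Our results hold for every relative phase of cycle and network, whether or not $T/\epsilon$ is rational.

Set $\ell=\max\|J(t)\|$ and $\nu=-\langle\operatorname{tr}J\rangle>0$. Floquet theory (or a quadratic Lyapunov function, for a fixed point) gives a periodic invertible $P(t)$ such that $|P(t)^{-1}\xi(t)|$ is nonincreasing along solutions of $\dot\xi=J\xi$. Put $\chi=\max\|P\|\max\|P^{-1}\|$.

Let $\mu(p,q)$ be the largest real part of the Floquet exponents of

$$
\dot\xi=[J(t)-\mathrm{diag}(p,q)]\,\xi. \tag{3}
$$

On a static network, a Laplacian eigenvalue $\Lambda$ corresponds to $p=D_x|\Lambda|$ and $q=D_y|\Lambda|$. With $\varphi(w)=\mu(0,w)$, we have $\mu(p,q)=\varphi(q-p)-p$. For $w\ge0$, $\varphi$ is continuous, $\varphi(w)\le\ell$, and Gronwall's inequality gives $\varphi(w)\le\chi w$. Define

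$$
K=\sup_{w>0}\frac{\varphi(w)}{w},\qquad r_c=1+\frac1K. \tag{4}
$$

The static dispersion relation is positive somewhere exactly when $K>0$ and $D_y/D_x>r_c$. This is the setting of [8].

To introduce the effective network, let $E_j=\exp[\epsilon\gamma_j\,\mathrm{diag}(D_xL_j,D_yL_j)]$ and

$$
U=E_m\cdots E_1=\mathrm{diag}(U_x,U_y),\qquad \hat{\mathcal L}=\frac{U-I}{\epsilon}. \tag{5}
$$

The matrices $U_x,U_y$ are doubly stochastic. Each block of $\hat{\mathcal L}$ is therefore the Laplacian of a static, generally directed network, whose links are the time-respecting paths of one period. For fixed parameters, $\hat{\mathcal L}\to\langle\mathcal L\rangle$ as $\epsilon\to0$. At strong coupling the two operators differ, and only $\hat{\mathcal L}$ remains accurate.

**Theorem 1.** *Let $\mathcal G(t,X)$ be continuous and $\ell$-Lipschitz in $X$, with $\mathcal G(t,0)=0$. Let*

$$
\dot X=\mathcal G(t,X)+\mathcal L(t/\epsilon)X,\qquad \dot Y=\mathcal G(t,Y)+\hat{\mathcal L}Y,\qquad X(t_0)=Y(t_0).
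$$

*There is an absolute constant $C_0$ such that, for all $\epsilon,t>0$,*

$$
\|X(t_0+t)-Y(t_0+t)\|\le C_0\,m\,e^{2\ell t}\sqrt{\epsilon/t}\;\|X(t_0)\|. \tag{6}
$$

The bound contains neither $N$, nor the weights, nor $D_x,D_y$. It applies to (2), and also to (1) with $X=\mathbf x-\bar{\mathbf x}$ when the reactions are Lipschitz.

The proof adapts numerical-range arguments from the theory of products of projections [16] and of semigroup approximation [17]. We use the Crouzeix–Palencia inequality [18]: for a matrix $U$ and an entire function $\psi$, the norm $\|\psi(U)\|$ is at most $1+\sqrt2$ times the maximum of $|\psi|$ on the numerical range of $U$.

*Proof.* In this proof $C$ denotes absolute constants. For a complex vector $v$, set

$$
v_0=v,\quad v_j=E_jv_{j-1},\quad w_j=v_{j-1}-v_j,\quad b_j=(w_j,v_{j-1}).
$$

Since $0\le E_j\le I$, we have $\|w_j\|^2\le b_j$ and $\|v_{j-1}\|^2-\|v_j\|^2=2b_j-\|w_j\|^2\ge b_j$. Hence

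$$
\sum_j\|w_j\|^2\le\sum_jb_j\le\Delta(v):=\|v\|^2-\|Uv\|^2. \tag{7}
$$

Take $\|v\|=1$ and $\zeta=(Uv,v)$. Then $1-\zeta=\sum_jb_j+\sum_{i<j}(w_j,w_i)$, so

$$
|1-\zeta|\le\tfrac{m+1}{2}\Delta(v)\le\tfrac{m+1}{2}(1-|\zeta|^2)\le(m+1)d,\qquad d=1-|\zeta|.
$$

Both $|\zeta|$ and $|e^{\zeta-1}|$ are at most $e^{-d}$, and $|e^{\zeta-1}-\zeta|\le|1-\zeta|^2/2$. For an integer $n\ge1$ and $n\le n'\le n+2$, it follows that

$$
|\zeta^n(1-\zeta)|\le(m+1)de^{-nd},\qquad
|\zeta^n-e^{n'(\zeta-1)}|\le\tfrac n2(m+1)^2d^2e^{-(n-1)d}+2(m+1)de^{-nd}.
$$

Maximizing over $d\in[0,1]$ and applying the Crouzeix–Palencia inequality gives

$$
\|(I-U)U^n\|\le Cm/n,\qquad \|U^n-e^{n'(U-I)}\|\le Cm^2/n. \tag{8}
$$

The second norm is also at most $2$, hence at most $Cm/\sqrt n$.

Let $W$ be the diffusion propagator over an initial part of a period. By (7), $\|(W-I)v\|\le\sum_j\|w_j\|\le\sqrt{m\Delta(v)}$. Moreover $\Delta(U^nv)\le2\|(I-U)U^n\|\|v\|^2$. Thus $\|(W-I)U^n\|\le Cm/\sqrt n$. Transposition reverses the order of the snapshots, so likewise $\|U^n(W'-I)\|\le Cm/\sqrt n$ for the propagator $W'$ over a final part of a period.

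Let $V(t,u)$ be the diffusion propagator and $S(t)=e^{t\hat{\mathcal L}}$. Both are contractions. If $t-u\ge3\epsilon$, then $V(t,u)=WU^nW'$ with $n\ge1$ and $n\le(t-u)/\epsilon\le n+2$. The preceding estimates yield

$$
\|V(t,u)-S(t-u)\|\le Cm\sqrt{\epsilon/(t-u)}. \tag{9}
$$

For $t-u<3\epsilon$ this bound is trivial.

Now measure time from $t_0$ and put $k=Cm\sqrt\epsilon\,\|X(0)\|$. We have $\|Y(t)\|\le e^{\ell t}\|X(0)\|$. Subtracting the two variation-of-constants formulas and using (9),

$$
\|X(t)-Y(t)\|\le kt^{-1/2}+2k\ell\,t^{1/2}e^{\ell t}+\ell\int_0^t\|X-Y\|\,du.
$$

Gronwall's inequality bounds the left side by $4kt^{-1/2}e^{2\ell t}$. ∎

Agreement over a finite time does not by itself decide stability. The standard robustness of exponential dichotomies [19] supplies the missing step, and we include the argument to keep track of the constants.

**Corollary 1.** *Let $\hat M$ be the transverse monodromy matrix, over one period $T$, of (2) with $\hat{\mathcal L}$ in place of $\mathcal L$. Suppose that $\|(\zeta-\hat M)^{-1}\|\le\varrho$ on the circle $|\zeta|=e^{\omega T}$, and that $C_0me^{2\ell T}\varrho\sqrt{\epsilon/T}<1$. Then $\lambda>\omega$ if $\hat M$ has an eigenvalue outside the circle, and $\lambda<\omega$ otherwise.*

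*Proof.* By Theorem 1, the transverse propagators $M_n$ of (2) over $[nT,(n+1)T]$ satisfy $\sup_n\|M_n-\hat M\|<1/\varrho$. Rescale all matrices so that the circle has radius one. On square-summable sequences $(v_n)_{n\ge0}$, define

$$
(\mathcal T_\vartheta v)_n=v_{n+1}-[\hat M+\vartheta(M_n-\hat M)]v_n,\qquad 0\le\vartheta\le1.
$$

Extending the right-hand side by zero to $n<0$ and taking Fourier transforms gives a right inverse of $\mathcal T_0$ of norm at most $\varrho$. Hence every $\mathcal T_\vartheta$ is onto, and its kernel is finite-dimensional. By invariance of the Fredholm index, $\dim\ker\mathcal T_1=\dim\ker\mathcal T_0$, which is the number of eigenvalues of $\hat M$ inside the circle.

If all eigenvalues are inside, every rescaled solution is square-summable and $\lambda\le\omega$. Otherwise some solution is not, and $\lambda\ge\omega$. The hypotheses survive a small change of $\omega$, so the inequalities are strict. ∎

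We can now bound the transition on an arbitrary network. Let $\Pi_j$ be the orthogonal projection onto the range of $L_j$. Let $\sigma$ be the minimum of $\gamma_j|\Lambda|$ over all $j$ and all nonzero eigenvalues $\Lambda$ of $L_j$. Let $\Lambda_2$ be the nonzero eigenvalue of $\langle L\rangle$ closest to zero.

**Theorem 2.**

*(a) If $\sigma D_x\ge2\ell$ and $\epsilon\sigma D_x\ge2\ln(2\chi)$, synchrony is stable.*

*(b) Fix the snapshots and $D_x$, with $\langle\partial_xf\rangle>D_x|\Lambda_2|$. There are $\epsilon_0,D_0>0$ such that synchrony is unstable for all $\epsilon<\epsilon_0$ and all $D_y>D_0$.*

Part (b) shows that the critical period need not vanish as $D_y\to\infty$, whatever the topology.

*Proof.* (a) Use the norm $\|(P(t)^{-1}\otimes I)\delta\mathbf x\|$, and expand on orthonormal eigenvectors of the current snapshot. During that snapshot, kernel components do not grow. Every other component is multiplied in norm by at most $\chi e^{\epsilon(\ell-\sigma D_x)}\le1/2$.

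A perturbation can therefore keep its norm over a full period only if it lies in the kernel of every snapshot, that is, only if it is homogeneous. The transverse one-period map thus has norm less than one. It depends continuously on the phase of the cycle, so this bound is uniform in time.

(b) For a single species with diffusion coefficient $D$, (7) gives

$$
\|(I-E_j)^{1/2}v\|\le b_j^{1/2}+\|v-v_{j-1}\|\le\sum_{i\le j}b_i^{1/2}\le\sqrt{m\Delta(v)}.
$$

Since $I-E_j\ge(1-e^{-\epsilon\sigma D})\Pi_j$, we obtain

$$
\Delta(v)\ge m^{-2}(1-e^{-\epsilon\sigma D})\sum_j\|\Pi_jv\|^2. \tag{10}
$$

On the transverse subspace, $\sum_j\Pi_j$ is positive definite. Hence $(1-\|U_y\|)/\epsilon\to\infty$ there as $\epsilon\to0$ and $D_y\to\infty$, in any manner. The $y$ block of $S(t)$ then tends to zero for $t>0$, while the $x$ block tends to $e^{tD_x\langle L\rangle}$.

Dominated convergence in the Dyson series gives $\hat M\to e^{T(\langle\partial_xf\rangle+D_x\langle L\rangle)}\oplus0$. This limit has an eigenvalue larger than one. Apply Corollary 1 to a circle that avoids the limiting spectrum and has radius between one and that eigenvalue. ∎

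To locate the transition exactly, consider *two-partition networks*. There are two snapshots, with $\gamma_1=\gamma$ and $\gamma_2=1-\gamma$. Each partitions the nodes into groups, and a group of $k$ nodes forms a clique with weights $2/k$. Thus $L_j=-2\Pi_j$. The ring of [7,8], in which the pairs $(1,2),(3,4),\dots$ alternate with $(2,3),\dots,(N,1)$, is an example. Define

$$
h(z)=\frac{2}{\coth(\gamma z)+\coth((1-\gamma)z)},\qquad R=\frac{h(\epsilon D_y)}{h(\epsilon D_x)}. \tag{11}
$$

The function $h$ increases from $0$ to $1$, and is comparable to $\min(1,z)$. It starts as $2\gamma(1-\gamma)z$ and saturates once each group has time to mix completely. We show that $R$ takes over the role of $D_y/D_x$.

**Theorem 3.** *Assume $K>0$. There is a constant $C_*$, depending only on the reactions and on $\gamma$, such that the following holds for all $D_y\ge D_x\ge C_*$ and all $\epsilon>0$.*

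*(a) If $R\le r_c-C_*/D_x$, synchrony is stable on every two-partition network, of any size.*

*(b) If $R\ge r_c+C_*/D_x$, synchrony is unstable on the ring for every even $N\ge N_0$, where $N_0$ does not depend on $\epsilon$.*

By the two-projection theorem [20], $\mathbb R^N$ is an orthogonal sum of lines and planes invariant under $\Pi_1$ and $\Pi_2$. On each plane, the two projections map onto lines at an angle $\theta\in(0,\pi/2)$. On the ring, $(I-2\Pi_2)(I-2\Pi_1)$ is a permutation with two cycles of length $N/2$, and it rotates each plane by $2\theta$. The angles are therefore $\theta=2\pi k/N$, with $0<k<N/4$.

For a given plane, put

$$
s=\sin\theta,\quad \kappa=h(\epsilon D_x),\quad \kappa'=h(\epsilon D_y),\quad p=\frac{\kappa s^2}{\epsilon},\quad q=\frac{\kappa's^2}{\epsilon}=Rp.
$$

Let $\lambda_\theta$ be the largest Lyapunov exponent of (2) on this plane. Long waves are almost neutral, so (6) is too coarse to fix its sign. We need an error that vanishes with $q$.

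**Lemma.** *Fix $z_1,q_1>0$. There is $C$, depending only on these, the reactions and $\gamma$, such that for $D_y\ge D_x\ge C$, $\epsilon D_x\le z_1$ and $q\le q_1$,*

$$
\lambda_\theta\le\max\{\mu(p,q),-\nu/4\}+Cq/D_x,
$$

*and $\lambda_\theta\ge\mu(p,q)-Cq/D_x$ whenever $\mu(p,q)\ge0$.*

*Proof.* All implied constants have the stated dependence. Since $h(z)/z$ is bounded below on $(0,z_1]$, we have $\epsilon=O(\kappa/D_x)$. Also $\kappa's^2=\epsilon q=O(\epsilon)$, and so $s^2=O(1/D_x)$.

Let $\Phi=I+O(\epsilon)$ be the propagator of $\dot\xi=J\xi$ over one switching period, and set $A_j=e^{-2\epsilon\gamma_j\mathrm{diag}(D_x,D_y)}$. During snapshot $j$, the component in $\ker\Pi_j$ evolves with $J$, and the other one with $J-2\,\mathrm{diag}(D_x,D_y)$. The one-period map is therefore

$$
(\Phi\otimes I)(I-C_2\otimes\Pi_2)(I-C_1\otimes\Pi_1),\qquad B_j:=I-C_j=A_j+O(\epsilon).
$$

The error follows from variation of constants and is uniform in $D_y$, because diffusion is contractive. In particular $\|C_2\|=O(\kappa')$.

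Choose an orthonormal basis $(n,e)$ of the plane such that $\Pi_1$ projects onto $e$ and $\Pi_2$ onto $sn+\cos\theta\,e$. Write the perturbation as $\alpha\otimes n+\beta\otimes e$, with $\alpha,\beta\in\mathbb R^2$. One period later,

$$
\alpha_+=\Phi[\alpha-sC_2(s\alpha+\cos\theta\,B_1\beta)],\qquad
\beta_+=\Phi[B_1\beta-\cos\theta\,C_2(s\alpha+\cos\theta\,B_1\beta)].
$$

Substitute $\beta=s(G\alpha+\eta)$, where $G=-(I-A_1A_2)^{-1}(I-A_2)$. This matrix is diagonal, with $\|G\|\le1$. With $a_j=e^{-2\gamma_jz}$ we have $h(z)=(1-a_1)(1-a_2)/(1-a_1a_2)$. Hence

$$
(I-A_2)(I+A_1G)=\mathrm{diag}(\kappa,\kappa'),\qquad A_1A_2G-(I-A_2)=G,\qquad \|A_1A_2\|\le1-\kappa.
$$

The first identity gives $C_2(I+\cos\theta\,B_1G)=\mathrm{diag}(\kappa,\kappa')+O(\epsilon)$. The propagator $\Psi$ of (3) over the same period equals $\Phi[I-\epsilon\,\mathrm{diag}(p,q)+O(\epsilon^2q)]$. Both $\epsilon s^2$ and $\epsilon^2q$ are $O(\epsilon q/D_x)$, so

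$$
|\alpha_+-\Psi\alpha|\le C\epsilon q\,(|\alpha|/D_x+|\eta|). \tag{12}
$$

The second identity gives $\beta_+/s=G\alpha+A_1A_2\eta+O(\epsilon)(|\alpha|+|\eta|)$. We also have $\alpha_+=\alpha+O(\epsilon)(|\alpha|+|\eta|)$. For large $D_x$, it follows that

$$
|\eta_+|\le(1-\kappa/2)|\eta|+C\epsilon|\alpha|. \tag{13}
$$

For the upper bound, put $\tilde\mu=\max\{\mu,-\nu/4\}$. By Liouville's formula, the Floquet multipliers $\rho_1,\rho_2$ of (3) satisfy $|\rho_1|\le e^{\tilde\mu T}$ and $|\rho_2|\le e^{-\nu T/2}$. In Schur form, the off-diagonal entry of the $k$th power of the monodromy matrix is a bounded multiple of $\sum_{i<k}\rho_1^{k-1-i}\rho_2^i$. Therefore $\|\Psi(u,t)\|\le Ce^{\tilde\mu(u-t)}$ for $u\ge t$. The norm

$$
|\alpha|_t=\sup_{u\ge t}e^{-\tilde\mu(u-t)}|\Psi(u,t)\alpha|
$$

is thus uniformly equivalent to $|\alpha|$, and $|\Psi\alpha|_{t+\epsilon}\le e^{\tilde\mu\epsilon}|\alpha|_t$.

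Let $Z=\max\{|\alpha|_t,\,D_x|\eta|/C'\}$. As $\epsilon D_x=O(\kappa)$, we can fix $C'$ so that (13) gives $D_x|\eta_+|/C'\le(1-\kappa/4)Z$. For large $D_x$, we have $1-\kappa/4\le e^{\tilde\mu\epsilon}$. Together with (12), this gives $Z_+\le(e^{\tilde\mu\epsilon}+C\epsilon q/D_x)Z$, which proves the upper bound.

If $\mu\ge0$, the second Floquet exponent has real part at most $-\nu$. The multipliers are then real and uniformly separated. Hence there are uniformly conditioned Floquet coordinates $(\alpha_1,\alpha_2)$ in which $\Psi$ multiplies $\alpha_1$ by $e^{\mu\epsilon}$ and $\alpha_2$ by at most $e^{-\nu\epsilon}$. Consider the cone

$$
|\alpha_2|\le|\alpha_1|,\qquad D_x|\eta|/C'\le|\alpha_1|,
$$

with $C'$ enlarged if necessary. On it, (12) and (13) give

$$
|\alpha_{1,+}|\ge(e^{\mu\epsilon}-C\epsilon q/D_x)|\alpha_1|,\qquad
|\alpha_{2,+}|\le(e^{-\nu\epsilon}+C\epsilon q/D_x)|\alpha_1|,
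$$

and $D_x|\eta_+|/C'\le(1-\kappa/4)|\alpha_1|$. For large $D_x$ the cone is invariant, and the first inequality proves the lower bound. ∎

*Proof of Theorem 3.* Here $\sigma=2\min(\gamma,1-\gamma)$. Choose $z_1$ with $\sigma z_1\ge2\ln(2\chi)$ and $h(z_1)>1/r_c$. If $\epsilon D_x\ge z_1$, Theorem 2(a) gives stability, and $R<r_c$, so (b) does not apply. Assume then that $\epsilon D_x\le z_1$.

(a) On a plane, $\Pi_1+\Pi_2\ge1-\cos\theta\ge s^2/2$. Also $1-e^{-\epsilon\sigma D_x}\ge\kappa$. By (10), $\|U\|\le1-\epsilon p/16$ there. For large $D_x$, the one-period propagator of (2) differs from $U$ by at most $e^{\ell\epsilon}-1\le2\ell\epsilon$. Every plane with $p\ge33\ell$ is therefore stable. The same estimate, with $s=1$, covers the transverse invariant lines, since $\kappa/\epsilon\ge D_x/C$.

On the remaining planes $q\le33\ell r_c$, so the Lemma applies. By (4), $\mu(p,q)\le K(q-p)-p=-K(r_c-R)p$. Thus

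$$
\lambda_\theta\le\max\{-KC_*p/D_x,\,-\nu/4\}+Cr_cp/D_x,
$$

which is negative if $C_*$ is large.

(b) By continuity, there is an interval $\mathcal I\subset(0,\infty)$ of positive length on which $\varphi(w)\ge(K-1/D_x)w$. Since $\varphi\le\ell$, it lies in $(0,2\ell/K]$ once $D_x\ge2/K$. Suppose that a plane has $w=q-p\in\mathcal I$. Then $q=wR/(R-1)\le2\ell(K+1)/K$, so the Lemma applies. Moreover

$$
\mu(p,q)\ge Kq\left(1-\frac{r_c}{R}\right)-\frac{q}{D_x}\ge\left(\frac{KC_*}{r_c+1}-1\right)\frac{q}{D_x}.
$$

For large $C_*$, the Lemma gives $\lambda_\theta>0$.

Such a plane must satisfy $s^2\in\epsilon(\kappa'-\kappa)^{-1}\mathcal I$. From $h(z)\le z/2$ and $R\ge r_c$,

$$
\frac{2}{D_y}\le\frac{\epsilon}{\kappa'-\kappa}\le\frac{K\epsilon}{\kappa}=O(1/D_x).
$$

The admissible values of $s^2$ thus fill a subinterval of $(0,1)$ of length at least $2|\mathcal I|/D_y$. On the ring, the values $\sin^2(2\pi k/N)$ leave gaps of at most $2\pi/N$. Any even $N>\pi D_y/|\mathcal I|$ therefore suffices. ∎

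These planes also show that the square root in (6) is optimal. Take $\mathcal G=0$ and $D_x,D_y\to\infty$, and start from a unit vector in $\ker\Pi_2$. This is an eigenvector of $U$, so $Y$ stays on its line. At $t=(k+\gamma)\epsilon$, $X$ is at distance $\cos^{2k+1}\theta\,\sin\theta$ from that line. For $\theta^2\simeq1/k$, this is of order $\sqrt{\epsilon/t}$.

We can now read off the critical period.

**Corollary 2.** *Assume $K>0$, fix $r_0>r_c$, and let $r=D_y/D_x\ge r_0$. The equation $h(rz)=r_c\,h(z)$ has a unique positive root $z^*$. For large $D_x$ and all sufficiently long rings, synchrony is unstable for every $\epsilon<z^*/D_x-C/D_x^2$ and stable for every $\epsilon>z^*/D_x+C/D_x^2$. In short,*

$$
\epsilon^*=\frac{z^*}{D_x}+O(D_x^{-2}),\qquad h(rz^*)=r_c\,h(z^*), \tag{14}
$$

*uniformly in $r\ge r_0$.*

*Proof.* Write $h(z)=2\sinh(\gamma z)\sinh((1-\gamma)z)/\sinh z$, and let $\psi(z)=z\coth z$, which is strictly convex. The function

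$$
H(z)=\frac{zh'(z)}{h(z)}=\psi(\gamma z)+\psi((1-\gamma)z)-\psi(z)
$$

has derivative $\gamma\psi'(\gamma z)+(1-\gamma)\psi'((1-\gamma)z)-\psi'(z)<0$. For $R(z)=h(rz)/h(z)$, it follows that

$$
\frac{d\ln R}{d\ln z}=H(rz)-H(z)\le H(r_0z)-H(z)<0.
$$

So $R$ decreases strictly from $r$ to $1$, and the root is unique. It increases with $r$ towards $h^{-1}(1/r_c)$, so it stays in a compact subset of $(0,\infty)$. The slope of $R$ near $z^*$ is therefore bounded away from zero, uniformly in $r$. Theorem 3, with $z=\epsilon D_x$, completes the proof. ∎

The estimate proposed in [8] scales as $1/D_y$. It falls short of (14) by a factor of order $D_y/D_x$, which can be arbitrarily large. The fast species saturates at $\epsilon\sim1/D_y$, but the instability survives until the slow species has nearly caught up with it. For $\gamma=1/2$, we have $h(z)=\tanh(z/2)$, and $z^*\to2\operatorname{artanh}(1/r_c)$ as $r\to\infty$.

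Equation (14) also shows that no version of Theorem 1 can hold with $\langle\mathcal L\rangle$. At $\epsilon=2z^*/D_x$, which tends to zero with $1/D_x$, long rings are stable although their average is unstable.

Finally, we turn to oscillation death, which was observed numerically in [8].

**Corollary 3.** *Suppose that the nonlinear system on the effective network (5) has a fixed point $\mathbf y^*$ with node values in a given compact set. Suppose that its linearization $\mathcal A$ satisfies $\|e^{T_0\mathcal A}\|\le1/4$ for some $T_0>0$. If $\epsilon N$ is small enough, (1) has an asymptotically stable $\epsilon$-periodic solution within $C\sqrt{\epsilon N}$ of $\mathbf y^*$. The constants depend only on the reactions, the compact set, $m$ and $T_0$.*

*Proof.* Cut off the reactions outside a neighbourhood of the compact set and the cycle, so that their first two derivatives are bounded. Let $\Theta$ be the flow map of (1) over a time $T_1\in[T_0,T_0+\epsilon]$ that is a multiple of $\epsilon$. If $\|\mathbf x(0)-\mathbf y^*\|\le\delta\le1$, Theorem 1 gives

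$$
\|\mathbf x(t)-\mathbf y^*\|\le C\big(\delta+\sqrt{\epsilon N/t}\big),\qquad 0<t\le T_1+\epsilon. \tag{15}
$$

The same bound holds for the difference between the reaction Jacobians at $\mathbf x(t)$ and at $\mathbf y^*$, and it is integrable in $t$. Variation of constants, followed by Theorem 1 for the system linearized at $\mathbf y^*$, gives

$$
\|D\Theta-e^{T_1\mathcal A}\|\le C(\delta+\sqrt{\epsilon N}).
$$

For small $\epsilon N$, the map $\Theta$ thus has Lipschitz constant at most $1/2$ on a ball of fixed small radius about $\mathbf y^*$. It moves the centre by at most $C\sqrt{\epsilon N}$, so it has a unique fixed point in the ball, within $2C\sqrt{\epsilon N}$ of $\mathbf y^*$.

By (15), the corresponding solution at time $T_1+\epsilon$ is again a fixed point of $\Theta$ in that ball. The solution is therefore $\epsilon$-periodic. Applying (15) on $[T_1,T_1+\epsilon]$ keeps it within $C\sqrt{\epsilon N}$ of $\mathbf y^*$ at all times, where the cutoff is inactive. ∎

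The limit-cycle oscillations are then extinguished, and only a small ripple at the switching frequency remains.

In summary, a periodically switching undirected network behaves as a static network of time-respecting paths, with an error that does not depend on its size or on the coupling strength. For two alternating partitions, switching replaces the ratio of the diffusion coefficients by the explicit ratio (11), and on long rings synchrony is lost at the single critical period (14). This formula is asymptotic in $D_x$, and we have not evaluated its constants for the moderate couplings simulated in [8]. For general snapshots, Corollary 1 and Theorem 2 give criteria and bounds, but a closed expression for $\epsilon^*$ remains open.
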